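\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\newcommand{\Q}{\mathbf Q}\newcommand{\R}{\mathbf R}\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}\newcommand{\F}{\mathbf F}\newcommand{\G}{\mathbf G}
\newcommand{\OO}{\mathcal O}\newcommand{\PP}{\mathfrak P}

\title{Profinite Homotopy Rigidity of Locally Symmetric Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Higher rank lattices over non-isomorphic number fields can have isomorphic profinite completions. We show that much more is retained when one completes the manifold instead of its fundamental group. The profinite homotopy type of a higher rank locally symmetric manifold with zero Euler characteristic determines its number field. For Chevalley groups it determines the commensurability class. We also give closed higher rank manifolds that are determined up to homeomorphism by their profinite homotopy type, among all closed aspherical manifolds with residually finite fundamental group. None of these results requires the congruence subgroup property.
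\end{abstract}

\maketitle

\section{Introduction}

For a connected space $N$ with the homotopy type of a finite complex, let $\widehat N$ be its profinite completion in the sense of Artin--Mazur \cite{AM}. This object records the finite quotients of $\pi_1(N)$ together with the cohomology of $N$ with finite local coefficients. For a smooth complex variety it is the \'etale homotopy type. Two spaces are \textbf{profinitely homotopy equivalent} if their completions are weakly equivalent.

By a \textbf{higher rank manifold} we mean an irreducible, finite volume, locally symmetric manifold $M=\Gamma\backslash X$ of non-compact type and rank at least two. By Margulis \cite{Mar}, a finite cover of $M$ comes from an arithmetic subgroup of a simply connected, absolutely almost simple group $G$ over a number field $K$. The pair $(K,G)$ and the commensurability class of $M$ determine one another. For a second such manifold $M'$ we write $\Gamma',X',K',G'$.

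Finite quotients of $\Gamma$ do not determine $K$. Aka \cite{Aka} showed this using locally equivalent fields, that is, fields with isomorphic adele rings. Linowitz--McReynolds--Miller \cite{LMM} built correspondences between algebras, orders and lattices over such fields. For lattices derived from orders, these preserve both the congruence completion and the covolume. Kammeyer--Kionke \cite{KK1} proved that, given the congruence subgroup property, $\widehat\Gamma$ records up to finite index exactly the finite adelic group. Our first result shows that $\widehat M$ contains global information.

\begin{thm}\label{Field}
If $M,M'$ are profinitely homotopy equivalent higher rank manifolds and $\chi(M)=0$, then $K\cong K'$.
\end{thm}

The manifolds need not be compact or have the same universal cover. The condition $\chi(M)=0$ holds whenever $K$ is not totally real, and whenever $G$ is an inner form of $\SL_n$ with $n\geq3$. In these cases the higher rank manifolds matched in \cite{LMM} over non-isomorphic fields are never profinitely homotopy equivalent. For split groups we can remove the hypothesis and strengthen the conclusion.

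\begin{thm}\label{Chevalley}
If $M,M'$ are profinitely homotopy equivalent higher rank manifolds and $G$ is split over $K$, then $M,M'$ are commensurable.
\end{thm}

For example, the \'etale homotopy type of a complex Hilbert modular variety determines its totally real field, although its \'etale fundamental group does not.

\subsection{Absolute rigidity}

Bridson--McReynolds--Reid--Spitler \cite{BMRS} found Kleinian lattices that are determined by their finite quotients among all finitely generated, residually finite groups. We know of no such result for a higher rank lattice. For profinite homotopy types we obtain absolute rigidity in arbitrarily high rank.

Fix $n\geq 3$. Let $K$ be an imaginary quadratic field of class number one, or let $K=\Q$ and $n$ be odd. Let $D$ be a central division algebra of degree $n$ over $K$ that ramifies at exactly two places, neither of which lies over a rational prime that splits in $K$. For a maximal order $\mathcal R$ and an integer $m\geq3$, let $\Gamma(\mathcal R,m)$ be the group of $\OO_K$--algebra automorphisms of $\mathcal R$ that are trivial on $\mathcal R/m\mathcal R$. It is a torsion-free cocompact lattice in $\PGL_n(\C)$ or $\SL_n(\R)$.

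\begin{thm}\label{Absolute}
Let $M=\Gamma(\mathcal R,m)\backslash X$. If $N$ is a finite complex that has residually finite fundamental group and is profinitely homotopy equivalent to $M$, then $\pi_1(N)\cong\pi_1(M)$. If $N$ is moreover a closed aspherical manifold, then $N$ is homeomorphic to $M$.
\end{thm}

The main step holds for many more algebras.

\begin{thm}\label{Surjection}
Let $D$ be a central division algebra of degree $n\geq3$ over a number field $K$, where $n$ is odd or $K$ is totally imaginary. Let $M$ be the manifold of a torsion-free arithmetic subgroup of $\PGL_1(D)$. If a finite complex $N$ is profinitely homotopy equivalent to $M$, then $\pi_1(N)$ surjects onto an arithmetic subgroup of $\PGL_1(D')$, for a central division algebra $D'$ of degree $n$ over the same field $K$.
\end{thm}

\subsection{Commensurability and $p$--adic regulators}

Most simple Lie groups of higher rank contain incommensurable lattices with isomorphic profinite completions \cite{KK2}. When $\chi\neq0$ even the profinite homotopy types can agree, as Galois conjugate Shimura varieties show. When $\chi=0$, we reduce commensurability to the following statement about a prime $p$.

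\medskip\noindent$(\mathrm R_p)$ \emph{For every number field $E$, prime $\PP\mid p$ and odd $q\geq3$, the map $K_q(\OO_E)\to\varprojlim_k K_q(\OO_E/\PP^k)$ has finite kernel.}\medskip

This expresses the non-vanishing of $p$--adic regulators (see \cite{Cal,HK}). It is expected to hold, but we do not prove it.

\begin{thm}\label{Mostow}
Let $M,M'$ be profinitely homotopy equivalent closed higher rank manifolds with $\chi(M)=0$. Suppose that $K$ is totally imaginary, or that $X=X'$ is irreducible. If $(\mathrm R_p)$ holds for the finitely many $p$ lying below a finite place where $G$ is not quasi-split, then $M,M'$ are commensurable.
\end{thm}

This is the only conditional result in the paper. We leave open whether $K$ is determined when $\chi(M)\neq0$ and $G$ is not split.

The idea of the proofs is that representations of $G$ carry homology classes of $M$ to the algebraic $K$--theory of a number field. The reductions of these classes modulo primes can be read from $\widehat M$. A Chebotarev argument recovers the classes from their reductions, and the Borel regulator shows that there are enough of them. The Chebotarev argument is of the kind used for the support problem by Corrales-Rodrig\'a\~nez--Schoof \cite{CS} and, in $K$--theory, by Banaszak--Gajda--Kraso\'n \cite{BGK}. Calegari \cite{Cal} related $K$--theory and $p$--adic regulators to the stable homology of congruence towers. The representation constructed in Section 4 follows the method of \cite{BMRS} and Spitler \cite{Spi}. For Theorem \ref{Chevalley} we replace $K$--theory by units, which we detect in the cusps.

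\section{Homology and Algebraic $K$--theory}

\subsection{Profinite homotopy equivalences}

Let $M$ be a higher rank manifold with $\Gamma\subset\G(\Q)$ arithmetic. Here $\G$ is either $\Res_{K/\Q}G$ or its adjoint group. Suppose that $N$ is profinitely homotopy equivalent to $M$, and set $\Lambda=\pi_1(N)$.

The equivalence identifies $\widehat\Gamma$ with $\widehat\Lambda$ and passes to corresponding finite covers. It induces natural, multiplicative isomorphisms on cohomology with finite local coefficients \cite{AM}. Taking limits gives two consequences.
\begin{enumerate}
\item[(P1)] For each prime $\ell$ there is an isomorphism $\Phi\colon H_*(M)\otimes\Z_\ell\to H_*(N)\otimes\Z_\ell$. It commutes with the maps to $H_*(Q)\otimes\Z_\ell$ for every finite quotient $Q$ of $\widehat\Gamma$. Its transpose on $\Q_\ell$--cohomology preserves cup products.
\item[(P2)] For a complex representation $\pi$ of such a quotient, $\dim H^j(M,\pi)=\dim H^j(N,\pi)$.
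\end{enumerate}
We will work under the following condition.
\begin{enumerate}
\item[(A)] There are a $\Q$--group $\G'$, a homomorphism $\rho\colon\Lambda\to\G'(\Q)$ and isomorphisms $\eta_p\colon\G_{\Q_p}\to\G'_{\Q_p}$ such that, for every $p$, the map $\rho$ is the restriction to $\Lambda$ of
\[\widehat\Gamma\longrightarrow\G(\Q_p)\xrightarrow{\ \eta_p\ }\G'(\Q_p).\]
\end{enumerate}
Suppose that $N=M'$ is a higher rank manifold. After passing to corresponding finite covers, (A) holds with $\G=\Res_{K/\Q}G$, $\G'=\Res_{K'/\Q}G'$ and $\rho$ the inclusion. This is the adelic superrigidity theorem \cite[Thm 3.4]{KK1}, which does not assume the congruence subgroup property. In particular $K,K'$ are arithmetically equivalent. They therefore have the same degree $d$ and the same signature, and they are isomorphic if $d\leq6$ \cite{Per}.

\subsection{Invariant forms}

Let $h^\vee$ be the dual Coxeter number of $G$. It is larger than the absolute rank of $G$.

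\begin{lemma}\label{BorelRange}
Suppose that $M$ is closed or that $2q<d(h^\vee-1)$. Then invariant $q$--forms on $X$ inject into $H^q(\Gamma,\C)$. If in addition $q$ is less than the rank of $X$, then $H^q(\Gamma,\pi)=0$ for every complex representation $\pi$ with finite image and $\pi^\Gamma=0$.
\end{lemma}

\begin{proof}
Let $\mathfrak n$ be the nilradical of a minimal parabolic $\Q$--subgroup of $\G$, and let $\delta$ be half the sum of the weights of a maximal split torus on $\mathfrak n$. Borel \cite[3.6, 7.4, 7.5]{Bor} proved the following. If $\delta-\mu$ is a strictly positive combination of simple roots for every weight $\mu$ of $\bigwedge^q\mathfrak n$, then invariant $q$--forms inject, and every class of degree $q$ has a square integrable harmonic representative. For closed $M$ both statements follow from Hodge theory.

Let $\alpha$ be the highest root of $G$. The positive roots include $\alpha$ and $h^\vee-2$ disjoint pairs with sum $\alpha$. After restriction to the split torus, this gives $2\delta\geq d(h^\vee-1)\alpha$ coefficientwise. Since $\mu\leq q\alpha$, Borel's condition holds.

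Square integrable harmonic forms come from the discrete spectrum \cite{BG}. As the lattice is irreducible, a non-trivial constituent of the discrete spectrum is non-trivial on every non-compact factor. Such a constituent has no cohomology below the rank \cite[V.3]{BW}. Hence $H^q(\ker\pi,\C)$ consists of invariant forms, and $\Gamma$ acts trivially on it. The last assertion follows.
\end{proof}

\subsection{$K$--theory classes}

From now on $q=2i-1\geq3$. For commutative rings $A$ there is a natural homomorphism
\[s\colon H_q(\GL(A))\longrightarrow K_q(A)\]
whose kernel, rationally, is the space of decomposable classes. To define it, use the homology suspension $\sigma$ from $H_q(\GL(A))$ to the homology of the connective $K$--theory spectrum. The positive stable stems are finite, so the stable Hurewicz map $h$ in degree $q$ has kernel and cokernel killed by an integer $e$ depending only on $q$. Set $s(x)=eu$, where $h(u)=e\sigma(x)$. The description of the kernel is the Milnor--Moore theorem.

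Assume (A). Fix a finite Galois extension $E/\Q$ that contains $\sqrt{-1}$ and splits $\G$ and $\G'$. We use two standard facts \cite{Sou,Wei}.
\begin{enumerate}
\item The group $K_q(E)$ is finitely generated and equals $K_q$ of any localization of $\OO_E$. Thus it has reduction maps to the finite groups $K_q(\OO_E/\PP^k)$.
\item The $\ell$--adic Chern class $K_q(E)\otimes\Z_\ell\to H^1(\OO_E[1/\ell],\Z_\ell(i))$ has finite kernel and commutes with reduction at primes $\PP\nmid\ell$.
\end{enumerate}

\begin{lemma}\label{Reduction}
Given finitely many non-torsion elements $y_j\in K_{2i_j-1}(E)\otimes\Z_{\ell_j}$, there is a prime $\PP$ modulo which every $y_j$ has non-zero reduction.
\end{lemma}

\begin{proof}
Let $f_j$ be a cocycle representing the Chern class of $y_j$, and let $F=E(\mu_\infty)$. The abelian group $\Gal(F/E)$ acts on $\Z_{\ell_j}(i_j)$ by a non-trivial character, so its first cohomology is torsion. By inflation and restriction, $f_j$ restricts to a non-zero homomorphism on $\Gal(\overline\Q/F)$. Its kernel has infinite index, and hence Haar measure zero. Choose $\gamma$ outside all of these kernels, and then $k$ with $f_j(\gamma)\not\equiv0\pmod{\ell_j^k}$ for every $j$.

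The cyclotomic characters and the $f_j$, taken modulo $\ell_j^k$, define a homomorphism from $\Gal(\overline\Q/E)$ to a finite group. By the Chebotarev density theorem, some $\PP\nmid\prod\ell_j$ has Frobenius conjugate to the image of $\gamma$. On the Galois group of its residue field, each $f_j\bmod\ell_j^k$ is a non-zero homomorphism to a trivial module. It is therefore a non-zero cohomology class.
\end{proof}

Let $\Delta,\Delta'$ be the Dynkin diagrams of $\G_E,\G'_E$, with their actions of $\Gal(E/\Q)$. The components of $\Delta$ are indexed by $\Hom(K,E)$. The letter $\lambda$ will denote a dominant weight in the root lattice, and $V_\lambda$ the corresponding irreducible representation over $E$. Applying $s$ to the actions of $\Gamma$ and $\Lambda$ on these representations gives
\[\kappa_\lambda\colon H_q(M)\longrightarrow K_q(E),\qquad \kappa'_{\lambda'}\colon H_q(N)\longrightarrow K_q(E).\]
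We extend these maps $\Z_\ell$--linearly. For $\gamma\in\Gal(E/\Q)$, naturality gives
\begin{equation}\label{Galois}
\kappa_{\gamma\lambda}=\gamma\circ\kappa_\lambda,\qquad\kappa'_{\gamma\lambda'}=\gamma\circ\kappa'_{\lambda'}.
\end{equation}

\subsection{Borel classes}\label{BorelClasses}

Fix an embedding $\iota\colon E\to\C$. Let $\theta$ be a Cartan involution of $\G_\R$, let $U\subset\G(\C)$ be the associated compact form, and let $X_u$ be the compact dual of $X$. Write $\mathcal P^q\subset H^q(U,\C)$ for the primitive classes. We have $\mathcal P^q=\bigoplus_\tau\mathcal P^q_\tau$, with one summand for each embedding $\tau\colon K\to\C$. Inner automorphisms act trivially, so the finite group $\Aut(\Delta)$ acts on $\mathcal P^q$.

Let $x_\lambda\in\mathcal P^q$ be the pullback under $V_\lambda$ of the standard primitive generator of the cohomology of the unitary group. The $x_\lambda$ span $\mathcal P^q$, because traces of powers in representations span the invariant polynomials on the Lie algebra.

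The van Est isomorphism identifies continuous cohomology with the cohomology of the compact dual. Under it, the standard generator becomes the Borel class $b_q\in H^q(\GL(\C),\C)$; see \cite{Bor,Bur}. This class is primitive, so its restriction to $H_q(\GL(E))$ factors through $s$.

The inclusion $\G(\R)\subset\G(\C)$ induces the map $X_u\to U$, $u\mapsto u\theta(u)^{-1}$, on compact duals. Write $\bar x\in H^q(X_u,\C)$ for the pullback of $x\in\mathcal P^q$. We then have the following.
\begin{enumerate}
\item[(B1)] The class of the invariant form $\bar x_\lambda$ in $H^q(M,\C)$ is $\beta\circ\kappa_\lambda$, where $\beta\colon K_q(E)\to\C$ is a homomorphism independent of $\lambda$.
\item[(B2)] The pullback of $\bar x$ under $U\to X_u$ is $x-\theta x$.
\end{enumerate}

\begin{lemma}\label{Faithful}
Suppose that $\chi(M)=0$, and that $M$ is closed or $d\geq7$. Let $a\in\Aut(\Delta)$. If $\kappa_{a\lambda}-\kappa_\lambda$ has torsion image for all $\lambda$ and $q$, then $a=1$.
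\end{lemma}

\begin{proof}
When the diagram of $G$ has non-trivial automorphisms, they act faithfully on $\mathcal P^{q_0}_\tau$, where
\[q_0=5\ \text{ for }\mathrm A_n\ (n\geq2),\qquad q_0=2n-1\ \text{ for }\mathrm D_n\ (n\geq 4),\qquad q_0=9\ \text{ for }\mathrm E_6.\]
For $\mathrm D_4$ this is the irreducible two-dimensional representation of $S_3$. In every case, a non-zero vector negated by a diagram involution has trivial stabilizer. The values of $h^\vee-1$ are $n$, $2n-3$ and $11$, so Lemma \ref{BorelRange} applies in degree $q_0$. For every type it applies in degree $3$.

Let $q$ be $3$ or $q_0$, and fix $\iota$. By (B1) and Lemma \ref{BorelRange}, $\overline{ax}=\bar x$ for all $x\in\mathcal P^q$. By (B2), $(1-\theta)a=1-\theta$. For an $\Aut(\Delta)$--invariant inner product, $a$ is an isometry and $(1-\theta)/2$ is an orthogonal projection. Hence
\begin{equation}\label{Fixed}
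\theta x=-x\quad\Longrightarrow\quad ax=x.
\end{equation}

Since $\chi(M)=0$, the Gauss--Bonnet formula \cite{Har2} shows that $\theta$ is outer. Thus there is an embedding $\tau\colon K\to\C$ that is either non-real, or is real with $\theta$ outer on the factor at $\tau$. We claim that $a$ is the identity on that component of $\Delta$.

Suppose that $\tau$ is non-real. The Killing forms give a basis $\{e_\sigma\}$ of $\mathcal P^3$ that is permuted by $\Aut(\Delta)$, and $\theta e_\tau=e_{\bar\tau}$. By (\ref{Fixed}), $a$ fixes $e_\tau-e_{\bar\tau}$, so it preserves both components. Applying (\ref{Fixed}) to $x-\theta x$ for $x\in\mathcal P_\tau^{q_0}$ proves the claim. If $\tau$ is real, apply (\ref{Fixed}) to a non-zero $x\in\mathcal P_\tau^{q_0}$ with $\theta x=-x$.

Every component of $\Delta$ corresponds to $\tau$ for a suitable choice of $\iota$. Hence $a=1$.
\end{proof}

\section{Matching Dynkin Diagrams}

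We continue to assume (A). For each prime $\PP\mid p$ of $E$, extending $\eta_p$ to $E_\PP$ gives an isomorphism $w_\PP\colon\Delta\to\Delta'$.

\begin{lemma}\label{Local}
For $x\in H_q(M)\otimes\Z_\ell$, the element $\kappa_\lambda(x)-\kappa'_{w_\PP\lambda}(\Phi x)$ reduces to zero modulo every power of $\PP$.
\end{lemma}

\begin{proof}
Using $\eta_p$, identify $V_\lambda\otimes E_\PP$ with $V_{w_\PP\lambda}\otimes E_\PP$ as representations of $\widehat\Gamma$. This compact group preserves a lattice $L$. Its intersections with $V_\lambda$ and $V_{w_\PP\lambda}$ are free modules over the localization of $\OO_E$ at $\PP$. They are invariant under $\Gamma$ and $\Lambda$ respectively, so we may use them to compute the two classes. Both reduce to $L/\PP^kL$, on which $\widehat\Gamma$ acts through a finite quotient. The lemma follows from (P1).
\end{proof}

A priori the $w_\PP$ are unrelated to one another. The next proposition replaces them by a single isomorphism.

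\begin{prop}\label{Global}
There is an isomorphism $w\colon\Delta\to\Delta'$ such that
\[\kappa_\lambda(x)\equiv\kappa'_{w\lambda}(\Phi x)\pmod{\text{torsion}}\]
for all $\ell,q,\lambda$ and $x\in H_q(M)\otimes\Z_\ell$. If $\chi(M)=0$, and $M$ is closed or $d\geq7$, then $w$ commutes with $\Gal(E/\Q)$.
\end{prop}

\begin{proof}
There are only finitely many isomorphisms $w$. If none has the stated property, choose for each of them a non-torsion element $y_w=\kappa_\lambda(x)-\kappa'_{w\lambda}(\Phi x)$, where $\ell,q,\lambda,x$ depend on $w$. Lemma \ref{Reduction} gives a prime $\PP$ at which every $y_w$ has non-zero reduction. For $w=w_\PP$ this contradicts Lemma \ref{Local}.

Now let $\gamma\in\Gal(E/\Q)$. By (\ref{Galois}), modulo torsion we have
\[\kappa_{\gamma\lambda}(x)=\gamma\kappa_\lambda(x)\equiv\gamma\kappa'_{w\lambda}(\Phi x)=\kappa'_{\gamma w\lambda}(\Phi x)\equiv\kappa_{w^{-1}\gamma w\lambda}(x).\]
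Lemma \ref{Faithful} gives $w^{-1}\gamma w\gamma^{-1}=1$.
\end{proof}

\subsection{Proof of Theorem \ref{Field}}

We may assume that $d\geq7$ and, after passing to finite covers, that (A) holds. The isomorphism $w$ of Proposition \ref{Global} induces a Galois equivariant bijection $\Hom(K,E)\to\Hom(K',E)$ on components. Hence $K\cong K'$. \qed

\subsection{Proof of Theorem \ref{Mostow}}

Pass to finite covers satisfying (A), and use $w$ to identify $K$ with $K'$. Since $w$ is Galois equivariant, the isomorphisms $\G\to\G'$ inducing $w$ form a torsor $Y$ over $\Q$ under the adjoint group of $\G$. It suffices to find a rational point of $Y$. By the Hasse principle for adjoint groups \cite[Thm 6.22]{PR}, we need only find local points.

If $\G$ is quasi-split over $\Q_p$, then so is $\G'$, and pinnings give a point of $Y(\Q_p)$. Otherwise $(\mathrm R_p)$ holds. Take $\PP\mid p$ and set $a=w^{-1}w_\PP$. For $x\in H_q(M)$, put $u=\kappa_\lambda(x)-\kappa_{a\lambda}(x)$. Let $t$ be the order of the torsion subgroup of $K_q(E)$. By Proposition \ref{Global} and Lemma \ref{Local}, $tu$ vanishes in $K_q(\OO_E/\PP^k)\otimes\Z_\ell$ for all $k$ and $\ell$. By $(\mathrm R_p)$, the element $u$ is torsion. Lemma \ref{Faithful} gives $a=1$, so $\eta_p\in Y(\Q_p)$.

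It remains to treat the real places of $K$, so assume that $X=X'$ is irreducible. Each of $G,G'$ is non-compact at exactly one archimedean place. That place is either complex, or is the unique real place where the Cartan involution is outer. At a real place, the Cartan involution acts on the diagram by complex conjugation composed with the opposition involution. The non-compact place is therefore the same for $G$ and $G'$, and $G_v\cong G'_v$ at every real $v$.

At a compact place, every diagram automorphism is induced by an automorphism of $G_v$. At a non-compact real place, the diagram automorphisms commuting with complex conjugation are generated by $\theta$, which is defined over $\R$. In either case we can adjust the isomorphism so that it induces $w$. \qed

\section{Absolute Rigidity}

In this section $\G=\Res_{K/\Q}\PGL_1(D)$. The hypotheses of Theorem \ref{Surjection} imply that $M$ is closed and orientable and that $\chi(M)=0$.

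\begin{lemma}\label{Twist}
If a finite complex $N$ is profinitely homotopy equivalent to $M$, then \textup{(A)} holds.
\end{lemma}

\begin{proof}
Let $Y$ be the set of homomorphisms $\Lambda\to\G(\C)$ with Zariski dense image. The restriction $\rho_p$ of $\widehat\Gamma\to\G(\Q_p)$ to $\Lambda$ has Zariski dense image, so $Y$ is non-empty.

Take two members of $Y$. Their matrix entries generate a finitely generated ring, which embeds in $\Z_p$ for some $p$ \cite{Cas}. Extend this embedding to an isomorphism $\C\cong\overline\Q_p$. Both homomorphisms then extend continuously to $\widehat\Lambda=\widehat\Gamma$, and their restrictions to $\Gamma$ have Zariski dense image. By superrigidity \cite{Mar}, these restrictions differ by an automorphism of $\G$. By continuity, so do the original homomorphisms.

Thus $Y$ is a single free orbit of $\Aut(\G)$ in the representation variety of $\Lambda$. It is locally closed and stable under $\Aut(\C)$, so it is an $\Aut(\G)$--torsor over $\Q$. Let $\G'$ be the twist of $\G$ by $Y$. Evaluation at an element of $\Lambda$ is an equivariant $\Q$--morphism $Y\to\G$, that is, a point of $\G'(\Q)$. This defines $\rho$. The point $\rho_p\in Y(\Q_p)$ trivializes the twist and gives $\eta_p$.
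\end{proof}

\subsection{Proof of Theorem \ref{Surjection}}

By Lemma \ref{Twist} and Proposition \ref{Global}, $\G'$ is an inner form of $\G$. Hence $\G'=\Res_{K/\Q}\PGL_1(D')$ for a central simple $K$--algebra $D'$ of degree $n$. Since $n$ is odd or $K$ has no real places, $\G'(\R)\cong\G(\R)$. The group $\rho(\Lambda)$ is finitely generated and bounded at every $p$, so it lies in an arithmetic group. In particular it acts properly on $X$.

The compact dual $X_u$ is, up to finite covers, a product of copies of $\SU(n)$ and, for odd $n$, of $\SU(n)/\SO(n)$. Its cohomology injects into $H^*(U,\C)$ as the exterior algebra on the primitive classes negated by $\theta$; see \cite[\S10]{Bor}. By (B2), the classes $\bar x_\lambda$ generate $H^*(X_u,\C)$. The volume form is non-zero in the cohomology of $M$. Hence (B1) provides homomorphisms $g_j\colon K_{q_j}(E)\to\Q$ and weights $\lambda_j$ such that
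\begin{equation}\label{Top}
\omega=\prod_j(g_j\circ\kappa_{\lambda_j})\neq0\quad\text{in }H^{\dim X}(M,\Q).
\end{equation}

By Proposition \ref{Global} and (P1), the transpose of $\Phi$ carries $\prod_j(g_j\circ\kappa'_{w\lambda_j})$ to $\omega$. The former class is therefore non-zero. It is pulled back from the group $\rho(\Lambda)$, so $H^{\dim X}(\rho(\Lambda),\Q)\neq0$. It follows that $\rho(\Lambda)\backslash X$ is compact. Thus $\rho(\Lambda)$ is arithmetic and $D'$ is a division algebra. \qed

\subsection{Proof of Theorem \ref{Absolute}}

We first arrange that $\rho(\Lambda)\subset\Gamma$. Each $\eta_p$ is induced by a bijection $D\otimes\Q_p\to D'\otimes\Q_p$ that is a ring isomorphism or anti-isomorphism on each simple factor. The two Hasse invariants of $D$ are $b/n$ and $-b/n$, with $b$ prime to $n$. Each ramified place is the only place over its rational prime. Hence $D'$ ramifies at the same two places, with invariants $\pm b/n$. These sum to zero and $n\geq3$, so $D'$ is $D$ or its opposite. We may therefore identify $\G'$ with $\G$.

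By (A), for each $p$ the group $\rho(\Lambda)$ preserves a maximal order $\mathcal R'_p$ of $D\otimes\Q_p$ and acts trivially on $\mathcal R'_p/m\mathcal R'_p$. As $\Lambda$ is finitely generated, we can take $\mathcal R'_p=\mathcal R\otimes\Z_p$ for almost all $p$. These local orders then define a maximal order of $D$. It is conjugate to $\mathcal R$ by Eichler's theorem \cite[\S\S34--35]{Rei}, since $K$ has class number one and $D$ is split at infinity. After conjugating, $\rho(\Lambda)\subset\Gamma$.

Let $f\colon N\to M$ induce $\rho$, so that $\kappa'_\lambda=\kappa_\lambda\circ f_*$. Fix $\ell$, and let $\psi$ be the ring endomorphism of $H^*(M,\Q_\ell)$ transpose to $f_*\Phi$. Proposition \ref{Global} gives
\[\psi(g\circ\kappa_{w\lambda})=g\circ\kappa_\lambda\qquad\text{for all }g\colon K_q(E)\to\Q.\]
Since $w\in\Aut(\Delta)$ has finite order, a power of $\psi$ fixes the class $\omega$ of (\ref{Top}). Hence $f_*\Phi$ acts on $H_{\dim X}(M)\otimes\Z_\ell=\Z_\ell$ by a unit. This holds for every $\ell$, so $f_*$ is onto $H_{\dim X}(M)=\Z$.

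It follows that $f$ lifts to no proper cover of $M$, finite or infinite. Thus $\rho\colon\Lambda\to\Gamma$ is surjective. Finitely generated profinite groups are Hopfian, so the induced surjection $\widehat\Lambda\to\widehat\Gamma\cong\widehat\Lambda$ is injective. As $\Lambda$ is residually finite, $\rho$ is an isomorphism.

If $N$ is a closed aspherical manifold, then $f$ is a homotopy equivalence. The manifold $M$ is closed, non-positively curved and of dimension at least five. By Farrell--Jones \cite{FJ}, $f$ is homotopic to a homeomorphism. \qed

\section{Proof of Theorem \ref{Chevalley}}

Let $G$ be split of rank $r$, with standard Borel subgroup $B$ and Weyl group $W$. Pass to finite covers so that (A) holds and $\Gamma\subset G(\OO_K)$. By Borel--Serre \cite{BS}, $\Gamma$ is a duality group of dimension $\nu=\dim X-r$. Its dualizing module is the Steinberg module $\mathrm{St}\subset\Z[G(K)/B(K)]$.

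\subsection{Units and cohomology}

Let $p$ be a large prime that splits completely in $E$. Then $\eta_p$ matches each place $v\mid p$ of $K$ with a place $v'\mid p$ of $K'$. By strong approximation, reduction at these places gives the same finite quotient
\[Q=G(\F_p)\cong G'(\F_p)\]
of $\widehat\Gamma$. Borel subgroups correspond, since they are the normalizers of the Sylow $p$--subgroups. For a character $\xi$ of $B(\F_p)$, let $\pi_\xi$ be the induced representation of $Q$.

\begin{lemma}\label{Nonvanishing}
If $\xi$ is trivial on the image of $B(\OO_K)$, then $H^\nu(\Gamma,\pi_\xi)\neq0$.
\end{lemma}

\begin{proof}
By duality, we need a non-zero $\Gamma$--map $\mathrm{St}\to\pi_\xi^*$. Let $e\in\pi_\xi^*$ be evaluation at the identity. It is fixed by $B(\OO_K)$. Define a $\Gamma$--map on $\Z[G(K)/B(K)]$ by sending $\gamma B$ to $\gamma e$ for $\gamma\in\Gamma$, and all other cosets to zero.

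Choose representatives of $W$ in $G(\OO_K)$. If $\gamma B=yB$ with $y\in W$, then $\gamma\in yB(\OO_K)$ and so $\gamma e=ye$. The standard apartment $\sum_{y\in W}\pm yB\in\mathrm{St}$ therefore maps to a signed sum of some of the vectors $ye$, including $e$. These vectors are linearly independent.
\end{proof}

\begin{lemma}\label{Vanishing}
Suppose that $K'$ is totally real of degree $d\geq7$, and fix $\epsilon\in\OO_{K'}^\times$. Let $\ell$ and $p\equiv1\pmod\ell$ be sufficiently large primes, with $p$ as above. If $\epsilon$ is not an $\ell$th power modulo $v'$, then $H^\nu(\Gamma',\pi_\xi)=0$ for some character $\xi$ of order $\ell$.
\end{lemma}

\begin{proof}
Choose representatives $P=L_PN_P$ for the finitely many $\Gamma'$--conjugacy classes of proper parabolic $K'$--subgroups. For each, choose a non-trivial central $K'$--cocharacter $\mu_P$ of $L_P$. Fix an even integer $k>0$ such that every $z_P=\mu_P(\epsilon^k)$ lies in $\Gamma'$. These choices do not depend on $\ell$ or $p$.

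For large $p$, the group $\Gamma'\cap N_P$ maps onto $N_P(\F_p)$. Realize $\pi_\xi$ using a Borel subgroup contained in $P$ modulo $v'$, with maximal torus $T\subset L_P$. By the Bruhat decomposition, the eigenvalues of $z_P$ on $\pi_\xi^{N_P(\F_p)}$ are among the numbers $\xi(y^{-1}z_Py)^{\pm1}$ with $y\in W$.

For large $\ell$, neither $k$ nor $\mu_P$ is divisible by $\ell$. Hence $y^{-1}z_Py$ is not an $\ell$th power in $T(\F_p)$. Each equation $\xi(y^{-1}z_Py)=1$ thus defines a proper subspace of the $\F_\ell$--vector space $\Hom(B(\F_p),\mu_\ell)$. The number of these subspaces is independent of $\ell$, so we can choose $\xi\neq1$ outside all of them.

As $\Gamma'\cap N_P$ is nilpotent and acts on $\pi_\xi$ through a finite group,
\[H^*(\Gamma'\cap N_P,\pi_\xi)=H^*(\Gamma'\cap N_P,\C)\otimes\pi_\xi^{N_P(\F_p)}.\]
On the first factor, the eigenvalues of $z_P$ are products of conjugates of $\epsilon^{\pm k}$, and so are positive. On the second they are roots of unity other than $1$. Hence $z_P-1$ is invertible on the product. Since $z_P$ is central in $(\Gamma'\cap P)/(\Gamma'\cap N_P)$, the Hochschild--Serre spectral sequence gives $H^*(\Gamma'\cap P,\pi_\xi)=0$.

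The Borel--Serre boundary of $M'$, which may be empty, therefore has no cohomology with coefficients in $\pi_\xi$. By Poincar\'e duality, $H^\nu(\Gamma',\pi_\xi)$ is dual to $H^j(\Gamma',\pi_\xi^*)$, where $j=\dim X'-\nu$. Let $R\leq dr$ be the rank of $X'$, and let $c$ be the number of positive roots of $G$. Then $\dim X'\leq R+dc$ and $\nu=d(r+c)-r$. Thus $j\leq R-(d-1)r$, which gives $j<R$ and $j\leq r\leq h^\vee-1$. Lemma \ref{BorelRange} completes the proof.
\end{proof}

\subsection{The field}

If $K$ is not totally real, then $K\cong K'$ by Theorem \ref{Field}. The same holds if $d\leq6$. Assume, then, that $K$ is totally real, that $d\geq7$, and that $K\not\cong K'$. Regard $K$ as a subfield of $E$.

By Dirichlet's theorem, $K'$ has a unit $\epsilon$ that has absolute value greater than one at exactly one real embedding. Every non-zero power of $\epsilon$ generates $K'$. Hence, for each embedding $\tau\colon K'\to E$, the unit $\tau\epsilon$ has infinite order in $\OO_E^\times/\OO_K^\times$. For large $\ell$ there is consequently a homomorphism $\OO_E^\times\to\mu_\ell$ that kills $\OO_K^\times$ and none of the $\tau\epsilon$.

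By Kummer theory and the Chebotarev density theorem, this homomorphism is the $\ell$th power residue symbol at infinitely many degree one primes of $E(\mu_\ell)$. Let $v\mid p$ lie below such a prime, with $p$ large. Every unit of $K$ is an $\ell$th power modulo $v$, while $\epsilon$ is not an $\ell$th power at any place of $K'$ above $p$. Lemmas \ref{Nonvanishing} and \ref{Vanishing} give a character $\xi$ with
\[H^\nu(\Gamma,\pi_\xi)\neq0,\qquad H^\nu(\Gamma',\pi_\xi)=0.\]
This contradicts (P2). Thus $K\cong K'$ in all cases.

\subsection{The group}

By (A), $G'$ is split at every finite place. It is therefore an inner form of $G$. Let $r'$ be its $K$--rank. For a real place $v$, let $r_v$ be its real rank and $c_v$ the number of positive roots of its anisotropic kernel. The Iwasawa decomposition gives
\[\dim X-\dim X'=\sum_{v\text{ real}}(r-r_v+c_v).\]
The Hasse principle for varieties of parabolic subgroups \cite{Har1} gives $r-r'\leq\sum_v(r-r_v)$. By \cite{BS}, the cohomological dimension of $\Gamma'$ is then
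\[\dim X'-r'\leq\nu-\sum_vc_v.\]
On the other hand, Lemma \ref{Nonvanishing} with $\xi=1$ and (P2) show that this dimension is at least $\nu$. Hence every $c_v$ is zero. The group $G'$ is split at all places, and so is split over $K$. Therefore $M$ and $M'$ are commensurable. \qed

\end{document}
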